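\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\dd{\partial}
\def\ccobar{\hat\Omega C}
\def\Z{\mathbb Z}
\def\eps{\varepsilon}
\def\Sz{\mathrm{Sz}}
\def\AW{\mathrm{AW}}
\def\Id{\mathrm{Id}}
\def\FF{\mathcal F}
\def\sh{\mathsf h}
\def\sv{\mathsf v}
\def\sd{\mathsf d}

\title{The loop groupoid and the stabilised cobar construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that for every simplicial set $X$ the normalised chains $CGX$ on the
loop groupoid are naturally isomorphic to the free product of the extended
cobar construction with the tensor algebra on a contractible complex. In
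particular the maps of Szczarba and of Hess and Tonks are part of a natural
strong deformation retraction whose homotopy is a derivation homotopy, and no
reducedness hypothesis is needed. A splitting of the same kind holds for every
free simplicial groupoid. We also show that the retraction cannot be made
strictly comultiplicative, but that for $0$-reduced $X$ it extends to a
multiplicative strongly homotopy coalgebra map.
\end{abstract}

\maketitle

\section*{Introduction}

For a $0$-reduced simplicial set $X$, Szczarba's twisting cochain
\cite{szczarba} defines a homomorphism of differential graded algebras
$\phi:\ccobar X\to CGX$. The source is Adams' cobar construction \cite{adams}
with the edges of $X$ inverted, and the target is the chain algebra of the Kan
loop group \cite{kan}. Hess and Tonks \cite{ht} found a homomorphism $\psi$ with
$\psi\phi=\Id$, and their main theorem states that $\phi$ and $\psi$ belong to a
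natural strong deformation retraction \emph{of chain complexes}. They point out
that their homotopy should not be expected to respect products
\cite[Remark~17]{ht}.

Much has since been learnt about $\phi$. Franz identified it with a version of
Shih's map \cite{franz-ez} and proved that it is comultiplicative
\cite{franz-co}. Minichiello, Rivera and Zeinalian \cite{mrz} obtained it from a
map of simplicial categories (see also \cite{franz-cub}) and extended it to a
quasi-equivalence for arbitrary $X$, with the loop groupoid of Dwyer and Kan
\cite{dk} in place of the loop group. H\"ormann \cite{hormann} constructs
comparison maps in both directions from general principles. To our knowledge,
none of this work provides a multiplicative homotopy, or determines the algebra
$CGX$ up to isomorphism.

In this article we do both. An algebra is allowed to have several objects, here
the vertices of $X$; we write $T$ for the tensor algebra, $\sqcup$ for the free
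product and $*$ for the shuffle product on $CGX$.

\medskip\par\noindent{\bf Theorem.}
{\em For every simplicial set $X$ there is a natural graded submodule
$VX\subset CGX$, concentrated in degrees $\geq2$ and on which $\dd$ is injective,
such that $\phi$ extends to an isomorphism of differential graded algebras
\begin{equation}\label{eq:main}
\ccobar X\;\sqcup\;T(VX\oplus\dd VX)\;\xrightarrow{\;\cong\;}\;CGX .
\end{equation}
Let $\psi:CGX\to\ccobar X$ be the projection that kills $VX$ and $\dd VX$. If $X$
is $0$-reduced, then $\psi$ is the map of Hess and Tonks. For every $X$ there is
a natural map $\Phi$ of degree $1$ with
\[
\dd\Phi+\Phi\dd=\phi\psi-\Id,\qquad \Phi\phi=0,\qquad\psi\Phi=0,\qquad\Phi\Phi=0,
\]
which is a derivation homotopy:
\[
\Phi(a*b)=\Phi(a)*b+(-1)^{|a|}\phi\psi(a)*\Phi(b).
\]
}%

In particular, if $X$ is $1$-reduced then $CGX$ is itself a tensor algebra. The
theorem is proved over $\Z$, and so holds over every commutative ring. A
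derivation homotopy is what the perturbation lemma requires in order to preserve
strict algebra structures \cite{gls}.

\begin{remark}
The splitting is not special to $GX$: Theorem~\ref{thm:general} gives one for
every free simplicial groupoid. It also describes the kernel of $\psi$ without
reference to a basis. It follows that $\ccobar X$ is strictly functorial, and
$\psi$ strictly natural, for all homomorphisms $GX\to GY$, whether or not they
come from maps $X\to Y$.
\end{remark}

\begin{remark}
One might ask further for a retraction of bialgebras, or for a section of $\psi$
that is natural for all homomorphisms. Neither exists, already for spheres
(Proposition~\ref{prop:sharp}). However, for $0$-reduced $X$ the map $\psi$ is
comultiplicative up to a natural system of higher homotopies that is strictly
compatible with products (Theorem~\ref{thm:sh}).
\end{remark}

The first section fixes conventions and states what we use about the Szczarba
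map. In the second we find natural free generators for the chains on a free
simplicial groupoid. We split off the first letter of a word by Fox's calculus
\cite{fox}, analyse the resulting prisms with an Eilenberg--Zilber vector field of
the kind introduced by Romero and Sergeraert \cite{rs}, and extract generators by
a projector modelled on that of Loday and Ronco for unital infinitesimal
bialgebras \cite{lr}. In the third section we deduce the theorem and discuss the
diagonal. The homotopy constructed in \cite{ht} is not used.

\section{Preliminaries}

\subsection{Simplices and algebras}

For an $n$-simplex $y$ and a monotone map $\theta:[m]\to[n]$ we write
$\theta^*y=y_{(\theta(0),\dots,\theta(m))}$. We say that $y$ is \emph{constant at
step} $j$, where $1\le j\le n$, if it lies in the image of $s_{j-1}$, and
otherwise that it \emph{moves} at step $j$. There is a unique expression
$y=\eta^*y_0$ with $\eta$ surjective and $y_0$ nondegenerate, and $y$ is constant
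at step $j$ exactly when $\eta(j-1)=\eta(j)$. The \emph{rank} of $y$ is the
dimension of $y_0$.

We denote by $C$ the normalised integral chains, by $\nabla$ the shuffle map, and
by
\[
\AW(y,z)=\sum_{i=0}^n y_{(0,\dots,i)}\otimes z_{(i,\dots,n)}
\]
the Alexander--Whitney map, so that $\AW\,\nabla=\Id$. The quotients
$C_nM=M_n/\sum s_iM_{n-1}$ make sense for any sequence of modules $M_n$ with
degeneracy operators.

A \emph{module} on a set of objects $\mathcal O$ is a family of abelian groups
$M(a,b)$, $a,b\in\mathcal O$, and
$(M\otimes M')(a,c)=\bigoplus_bM(a,b)\otimes M'(b,c)$. An \emph{algebra} is a
monoid for this product, that is, a linear category with objects $\mathcal O$.
Products are written from left to right, and their factors are always assumed
composable. The free product is the coproduct of algebras on $\mathcal O$; thus
\[
B\sqcup T(M)=\bigoplus_{k\ge0}B\otimes(M\otimes B)^{\otimes k}.
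\]
In statements of naturality, morphisms may change the set of objects.

A simplicial groupoid $\Gamma$ has a constant set of objects. Its chains
$C\Gamma$ form a differential graded algebra under the shuffle product
\[
g*h=\sum\pm\, s_\mu g\cdot s_\nu h,\qquad g\in\Gamma_p,\quad h\in\Gamma_q .
\]
The sum runs over the ways of allotting $p$ of the steps $1,\dots,p+q$ to $g$ and
the others to $h$. The operator $s_\mu$ inserts constant steps at the places
allotted to $h$, and $s_\nu$ at those allotted to $g$. Juxtaposition of simplices
always means the product in $\Gamma_n$. We regard $\Gamma_0$ as a subgroupoid of
every $\Gamma_n$; the two products agree when one factor is a vertex.

\subsection{Free simplicial groupoids}

A simplicial groupoid $\Gamma$ is \emph{free} if it has a \emph{basis}: sets of
arrows $E_n$ that freely generate $\Gamma_n$ and satisfy $s_iE_n\subset E_{n+1}$.
Degeneracies then take reduced words to reduced words. Hence each basis element
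is uniquely of the form $\eta^*x$, with $\eta$ surjective and $x$ a nondegenerate
basis element.

\begin{definition}
A basis is \emph{frontal} if $d_ie$ is a basis element or an identity for all
$e\in E_n$ and $1\le i\le n$. A homomorphism is \emph{based} if it takes each
basis element to a basis element or an identity.
\end{definition}

For groups the following normalisation goes back to Kan \cite{kan-cw}.

\begin{lemma}\label{lem:frontal}
Every free simplicial groupoid has a frontal basis.
\end{lemma}
\begin{proof}
Given a nondegenerate $x\in E_p$, apply to it the operations
$y\mapsto y\cdot(s_{i-1}d_iy)^{-1}$ for $i=p,\dots,1$ in turn. The result $x'$ has
$d_ix'$ an identity for all $i\ge1$, and it is the product of $x$ with a word in
basis elements of rank less than $p$. By induction on rank, the elements
$\eta^*x'$ again form a basis. For $i\geq1$ the map $d_i\eta$ is either surjective
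or omits a positive value, so this basis is frontal.
\end{proof}

\subsection{The loop groupoid and the Szczarba map}

Let $X$ be a simplicial set. The groupoid $(GX)_n$ has objects $X_0$ and
generators $\sigma x:x_{(0)}\to x_{(1)}$ for $x\in X_{n+1}$, subject to
$\sigma s_0y=1$. The simplicial operators are
\[
s_i\sigma x=\sigma s_{i+1}x,\qquad
d_0\sigma x=\sigma d_1x\cdot(\sigma d_0x)^{-1},\qquad
d_i\sigma x=\sigma d_{i+1}x\quad(i\ge1).
\]
In the notation of \cite{ht}, $\sigma x=(\tau x)^{-1}$. The elements $\sigma x$ with
$x\notin s_0X_n$ form a frontal basis, such an element is nondegenerate exactly
when $x$ is, and simplicial maps induce based homomorphisms.

The extended cobar construction $\ccobar X$ is obtained from $\Z[(GX)_0]$ by
freely adjoining an arrow $[x]:x_{(0)}\to x_{(p+1)}$ of degree $p$ for each
nondegenerate $x\in X_{p+1}$, $p\geq1$. We put $[x]=\sigma x$ for $x\in X_1$, and
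$[x]=0$ for degenerate $x$ of higher dimension. The differential is
\[
\dd[x]=\sum_{i=1}^p(-1)^{i+1}
\bigl([d_ix]-[x_{(0,\dots,i)}]\,[x_{(i,\dots,p+1)}]\bigr).
\]
For $0$-reduced $X$ this is the algebra of \cite{ht}, with $[x]=1+s^{-1}x$ for
edges and $[x]=s^{-1}x$ otherwise; for general $X$ compare \cite{mrz}.

The \emph{Szczarba map} $\phi:\ccobar X\to CGX$ is the algebra homomorphism that
is the identity in degree zero and is given for $x\in X_{p+1}$ by
\[
\phi[x]=\sum_i(-1)^{i_1+\dots+i_p}\,\Sz_ix,\qquad
\Sz_ix=D_{0;i}\sigma x\cdot D_{1;i}\sigma d_0x\cdots D_{p;i}\sigma d_0^px .
\]
Here $i=(i_1,\dots,i_p)$ with $0\le i_k\le p-k$. The simplicial operator $D_{j;i}$
goes from dimension $p-j$ to dimension $p$. It is the identity for $p=0$, and
otherwise equals
\[
D'_{j;\bar\imath}\,s_0d_{i_1-j}\quad(j<i_1),\qquad
D'_{j;\bar\imath}\quad(j=i_1),\qquad
D'_{j-1;\bar\imath}\,s_0\quad(j>i_1),
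\]
where $\bar\imath=(i_2,\dots,i_p)$ and the prime raises the index of every face and
degeneracy by one.

For $0$-reduced $X$, the map $\phi$ is a natural homomorphism of differential
graded algebras \cite{szczarba}, \cite[Theorem~7]{ht}; that the formula vanishes on
degenerate simplices is checked in the second appendix of \cite{franz-co}. The
same holds for all $X$. Indeed, the formulae respect sources and targets, and
identifying all vertices of $X$ induces maps on $\ccobar X$ and $CGX$ that are
injective on each group of morphisms. So all the required identities, including
$\dd^2=0$, are inherited from the $0$-reduced case.

The operator $D_{0;(0,\dots,0)}$ is the identity, and by the recursion every other
$D_{j;i}$ factors through a dimension less than $p$. Therefore
\begin{equation}\label{eq:lead}
\phi[x]=\sigma x\cdot g_0+\sum_{i\neq0}\pm\, g_i ,
\end{equation}
where $g_0$ and the $g_i$ are products of degenerate simplices. This is all that
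we need from the explicit formula.

\subsection{Stabilisation}

\begin{lemma}\label{lem:stab}
Let $A=B\sqcup T(V\oplus\dd V)$ as differential graded algebras, with $\dd$
injective on $V$. Let $\pi:A\to B\subset A$ be the projection killing $V$ and
$\dd V$. Then there is a map $\Phi$ of degree $1$, natural in $B$ and $V$, such that
\begin{gather*}
\dd\Phi+\Phi\dd=\pi-\Id,\qquad \Phi\pi=\pi\Phi=\Phi\Phi=0,\\
\Phi(aa')=\Phi(a)a'+(-1)^{|a|}\pi(a)\Phi(a').
\end{gather*}
\end{lemma}
\begin{proof}
We have $A=B\oplus(B\otimes V\otimes A)\oplus(B\otimes\dd V\otimes A)$. Let $\Phi$
vanish on the first two summands, and put
$\Phi(b\,(\dd v)\,a)=-(-1)^{|b|}bva$. The side conditions and the product formula
are immediate. Both $\dd\Phi+\Phi\dd$ and $\pi-\Id$ satisfy
$f(aa')=f(a)a'+\pi(a)f(a')$, and they agree on $B$, $V$ and $\dd V$.
\end{proof}

\section{The free generators}

\subsection{Prisms}

\begin{definition}\label{def:upper}
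A pair $(y,z)$ of $n$-simplices, of possibly different simplicial sets, is
\emph{upper} if there is a $k$ with $2\le k\le n$ such that $y$ is constant at step
$k-1$, $z$ is constant at step $k$, and at each earlier step at least one of $y$
and $z$ is constant.
\end{definition}

We shall use two properties of an upper pair $(y,z)$.
\begin{itemize}
\item[(U1)] Every term of $\AW(y,z)$ vanishes. For $i\ge k-1$ the simplex
$y_{(0,\dots,i)}$ is degenerate, and for $i\le k-1$ so is $z_{(i,\dots,n)}$.
\item[(U2)] In any shuffle of $(y,z)$ with a third simplex $h$, the pair
$(s_\mu y,(s_\mu z,s_\nu h))$ is upper. Indeed $s_\mu y$ is constant at the steps
allotted to $h$, and $s_\nu h$ at the others, so the new position of step $k$ has
the required property.
\end{itemize}

For $p\ge1$ and a simplicial set $Y$, put
\[
\Pi=\Pi(p,Y)=C(\Delta[p]\times Y)/C(\dd\Delta[p]\times Y).
\]
This has a basis of nondegenerate pairs $(\eta,y)$ with $\eta:[n]\to[p]$ surjective.
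Let $\Pi^+$ be the span of the upper pairs, and let $\iota$ be the top simplex of
$\Delta[p]$. Define $\alpha:\Pi\to CY$ by $\alpha(\eta,y)=y_{(p,\dots,n)}$ if
$\eta(p)=p$, and by zero otherwise. This is the coefficient of $\iota$ in $\AW$. It
therefore commutes with $\dd$ up to sign, and $\alpha\nabla(\iota\otimes y)=y$.

The next lemma is the form of the Eilenberg--Zilber vector field \cite{rs} that we
need.

\begin{lemma}\label{lem:prism}
The differential is injective on $\Pi^+$, and $\ker\alpha=\Pi^+\oplus\dd\Pi^+$. Hence
\[
\Pi=\nabla(\iota\otimes CY)\oplus\Pi^+\oplus\dd\Pi^+ .
\]
\end{lemma}
\begin{proof}
Label each step of a basis element $(\eta,y)$ by $\sh$ if only $\eta$ moves, by $\sv$
if only $y$ moves, and by $\sd$ if both move. Exactly one of three cases occurs,
with $a,b\geq0$. The resulting word equals $\sh^p\sv^b$; or it begins with
$\sh^a\sv^b\sd$; or it begins with $\sh^a\sv^{b+1}\sh$. The last case is that of upper
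pairs. Call the others \emph{critical} and \emph{lower} respectively, and write
$\Pi=\Pi^0\oplus\Pi^-\oplus\Pi^+$ accordingly.

Let $c=(\eta,y)$ be lower, with its first $\sd$ at step $m=a+b+1$. The pair
$c^+=(s_{m-1}\eta,s_my)$ has $\sv\sh$ in place of this $\sd$, and $d_mc^+=c$. The
assignment $c\mapsto c^+$ is a bijection from lower to upper basis elements. Give
$c$ the weight
\[
\Bigl(\operatorname{rank}y,\ \sum_j\eta(j),\ m\Bigr)\in\mathbb N^3,
\]
ordered lexicographically. We claim that for $i\ne m$ the face $d_ic^+$, if it is a
lower basis element, has smaller weight than $c$. A face never increases the rank,
and there are four cases.
\begin{itemize}
\item If $i<a$, the first coordinate of $d_ic^+$ is not surjective.
\item If $i=a\ge1$, the first coordinate is $\eta$ and the word begins with
$\sh^{a-1}\sd$, so the third entry of the weight drops.
\item If $i=a=0$ or $a<i<m$, then $s_my$ moves at every step adjacent to the vertex
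$i$, so the rank drops.
\item If $i>m$, the first coordinate arises from $\eta$ by inserting a value $a$ and
deleting the value $\eta(i-1)>a$, so the second entry drops.
\end{itemize}
This proves the claim. Since the weights are well ordered, the component
$\Pi^+\to\Pi^-$ of $\dd$ is bijective. Thus $\dd$ is injective on $\Pi^+$ and
$\Pi=\Pi^0\oplus\Pi^+\oplus\dd\Pi^+$. Finally $\alpha$ kills $\Pi^+$ by (U1), hence also
$\dd\Pi^+$, and it maps the critical pairs bijectively to the nondegenerate
simplices of $Y$.
\end{proof}

\subsection{Splitting off the first letter}

For the rest of this section $\Gamma$ is a simplicial groupoid with a frontal basis
$E$, and \emph{natural} refers to based homomorphisms. We put
\[
S_n=\Z[\Gamma_n],\qquad R=S_0,\qquad A=C\Gamma,\qquad A_+=A_{>0}.
\]
Let $\eps,\eps':S_n\to R\subset S_n$ be the first and last vertex maps, with kernels
$I_n$ and $I'_n$. For $e\in E_n$ write
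\[
\bar e=e-\eps e,\qquad \tilde e=e-\eps'e .
\]
These vanish for $e\in E_0$. Let $U_n$ and $U'_n$ be the modules freely spanned by
the $\bar e$ and by the $\tilde e$, for $e\in E_n\smallsetminus E_0$. The degeneracies
preserve all these modules. Since $S=R\oplus I=R\oplus I'$, we have $A_+=CI=CI'$.

\begin{lemma}\label{lem:fox}
A derivation from $S_n$ to an $S_n$-bimodule that vanishes on $R$ is determined by
its values on $E_n\smallsetminus E_0$, and these may be prescribed freely.
Multiplication gives isomorphisms
\[
R\otimes U_n\otimes S_n\;\cong\;I_n\;\cong\;S_n\otimes U_n\otimes R,
\]
and likewise for $U'_n$ and $I'_n$.
\end{lemma}
\begin{proof}
Derivations into $M$ are the algebra sections of the square-zero extension
$S_n\oplus M\to S_n$. Every lift of an invertible element is invertible, so the first
assertion follows from the freeness of $\Gamma_n$.

Take $M=R\otimes U_n\otimes S_n$, with $S_n$ acting on the left through $\eps$, and let
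$f$ be the derivation with $f(e)=1\otimes\bar e\otimes1$. Then
$f(r\bar es)=r\otimes\bar e\otimes s$. The composite of $f$ with multiplication is
$s\mapsto s-\eps s$, since both are derivations for the same actions and they agree
on $E_n$. This gives the first isomorphism, and the others are proved in the same
way.
\end{proof}

Let $x$ be a nondegenerate basis element of dimension $p\ge1$, and let $Y_x$ be the
simplicial set of arrows of $\Gamma$ that start at the target of $x$. Define
\[
j_x:\Pi(p,Y_x)\to A_+,\qquad j_x(\eta,g)=(\eta^*x-\eps x)\,g .
\]
Lemma~\ref{lem:fox} gives an isomorphism of graded modules
\begin{equation}\label{eq:prisms}
\bigoplus_{r,x}\Pi(\dim x,Y_x)\;\cong\;R\otimes C(U\otimes S)\;\cong\;A_+
\end{equation}
with components $r\cdot j_x$, where $r\in\Gamma_0$ ends at the source of $x$. In
particular $A_+$ is a free left $R$-module. Let $\FF_p$ be the sum of the summands
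with $\dim x\le p$, so that $\FF_0=0$. If $h\in\Gamma_n$ is a product of simplices of
rank at most $p$, then it is a word in basis elements of rank at most $p$, and the
derivation $f$ above shows that
\begin{equation}\label{eq:filt}
(h-\eps h)\,g\in\FF_p\qquad\text{for all }g\in\Gamma_n .
\end{equation}

\begin{definition}
Let $N\subset A_+$ be spanned by the nondegenerate basis elements of positive
dimension. Let $W\subset A_+$ be spanned by the simplices $r\,e\,g$ with
$r\in\Gamma_0$, $e\in E_n$, $g\in\Gamma_n$ and $(e,g)$ upper.
\end{definition}

In such a simplex $g$ is degenerate. Hence $reg=r\bar eg$ in $A$, and the simplex is
zero in $A$ if $e$ is replaced by an identity. It follows that $W$, like $N$, is
natural, and that it corresponds under \eqref{eq:prisms} to the sum of the modules
$\Pi^+$. By (U2), $W$ is a right ideal of $A$.

\begin{proposition}\label{prop:first}
The map
\[
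(R\otimes N\otimes A)\oplus W\oplus W\to A_+,\qquad
(r\otimes x\otimes a,\,w,\,w')\mapsto rx*a+w+\dd w'
\]
is bijective. Moreover $\FF_p\subset RN_{\le p}*A+W+\dd W$, and
$j_x(\ker\alpha)\subset\FF_{p-1}+W+\dd W$ if $\dim x=p$.
\end{proposition}
\begin{proof}
Let $\dim x=p$. We have $x*a=j_x\nabla(\iota\otimes a)$, because the terms
$\eps x\cdot s_\nu a$ are degenerate. We claim that
\begin{equation}\label{eq:djx}
\dd j_x(u)\equiv j_x(\dd u)\pmod{\FF_{p-1}}\qquad\text{for }u\in\Pi^+ .
\end{equation}
Let $u=(\eta,g)$ be upper, with $k$ as in Definition~\ref{def:upper}, and put
$\theta=d_i\eta$. The $i$th face of $(\eta^*x-\eps x)g$ is $(\theta^*x-\eps x)\,d_ig$. If
$\theta$ is surjective, this is $j_x(d_iu)$. Otherwise $d_iu$ is zero in $\Pi$, and we
write the face as
\[
(\theta^*x-\eps\theta^*x)\,d_ig+(\eps\theta^*x-\eps x)\,d_ig .
\]
The first term lies in $\FF_{p-1}$ by \eqref{eq:filt}. The second is zero for $i\ge1$,
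since then $\theta(0)=0$. For $i=0$ it is degenerate, since $d_0g$ is constant at step
$k-1\ge1$. This proves \eqref{eq:djx}.

Now filter the source of the map by $\dim x$. The map preserves the filtrations, and
on the quotients it is a sum of copies of the isomorphism of
Lemma~\ref{lem:prism}. It is therefore bijective at each stage of the filtration.
This gives the first two assertions, and the third follows from \eqref{eq:djx} and
Lemma~\ref{lem:prism}.
\end{proof}

\subsection{Freeness of the chain algebra}

It remains to find natural free generators for the right ideal $W$. We first
construct an operation that plays the role of deconcatenation. Since $A_+$ is a free
left $R$-module, we may regard $W\otimes_RA_+$ as a submodule of $A_+\otimes_RA_+$.

\begin{lemma}\label{lem:rho}
There is a natural map of $R$-bimodules $\rho:A_+\to A_+\otimes_RA_+$, of degree zero,
such that $\rho(W)\subset W\otimes_RA_+$ and
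\begin{equation}\label{eq:inf}
\rho(a*b)=\rho(a)*b+a\otimes b+a*\rho(b)\qquad(a,b\in A_+).
\end{equation}
Here $a$ multiplies the first tensor factor and $b$ the second.
\end{lemma}
\begin{proof}
Let $\delta:S_n\to S_n\otimes_RI'_n\subset S_n\otimes_RS_n$ be the derivation that
vanishes on $R$ and has $\delta(e)=1\otimes\tilde e$. By the uniqueness in
Lemma~\ref{lem:fox}, it is natural and commutes with degeneracies. The last term of
$\AW$ vanishes on $S_n\otimes_RI'_n$, so we obtain
\[
\rho_0=\AW\circ\delta:A\to A\otimes_RA_+ .
\]

This is a derivation, by the usual compatibility of $\AW$ with shuffles
\cite{shih,franz-ez}. Explicitly, let $\delta a=\sum a'\otimes a''$ and
$\delta b=\sum b'\otimes b''$. Then
\[
\delta(s_\mu a\cdot s_\nu b)=\sum s_\mu a'\otimes(s_\mu a''\cdot s_\nu b)
+\sum(s_\mu a\cdot s_\nu b')\otimes s_\nu b''.
\]
On the first sum, the $i$th term of $\AW$ vanishes unless the first $i$ steps are
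allotted to $a$. On the second, it vanishes unless all steps after the $i$th are
allotted to $b$. Deleting these steps does not change the sign of the shuffle, and
summing gives $\rho_0(a*b)=\rho_0(a)*b+a*\rho_0(b)$.

For $a\in A_+$ let $1\otimes\lambda(a)$ be the component of $\rho_0(a)$ in
$R\otimes_RA_+$. The map $\lambda$ is induced by
\[
(\eps\otimes1)\delta:I_n\to I'_n,\qquad r\bar es\mapsto r\tilde es .
\]
By Lemma~\ref{lem:fox} this is an isomorphism of $(R,S_n)$-bimodules, and it commutes
with degeneracies. So $\lambda$ is a natural automorphism of the $(R,A)$-bimodule
$A_+$. Hence $(1\otimes\lambda^{-1})\rho_0$ is again a derivation, and
\[
\rho(a)=(1\otimes\lambda^{-1})\rho_0(a)-1\otimes a
\]
lies in $A_+\otimes_RA_+$ and satisfies \eqref{eq:inf}.

Finally let $(e,g)$ be upper, with $k$ as in Definition~\ref{def:upper}. We have
\[
\delta(\bar eg)=1\otimes\tilde eg+\bar e\,\delta(g),
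\]
and the first term contributes only to the component in $R\otimes_RA_+$. Since $\delta$
commutes with degeneracies, $\delta(g)$ is a linear combination of tensors
$g'\otimes g''$ of simplices that are constant wherever $g$ is. The term
\[
(\bar eg')_{(0,\dots,i)}\otimes g''_{(i,\dots,n)}
\]
therefore vanishes for $i<k$. For $i\ge k$ the pair
$(e_{(0,\dots,i)},g'_{(0,\dots,i)})$ is upper, and $e_{(0,\dots,i)}$ is a basis element or
an identity because $E$ is frontal. The first factor thus lies in $W$.
\end{proof}

\begin{proposition}\label{prop:V}
There is a natural graded submodule $V\subset W$ such that multiplication
$R\otimes V\otimes A\to W$ is an isomorphism.
\end{proposition}
\begin{proof}
Write $\rho(w)=\sum w'\otimes w''\in W\otimes_RA_+$. The elements $w'$ have lower degree
than $w$, so the recursion
\[
\kappa(w)=w-\sum\kappa(w')*w''
\]
defines a natural map of $R$-bimodules $\kappa:W\to W$. For $a\in A_+$, equation
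\eqref{eq:inf} gives
\[
\kappa(w*a)=\Bigl(w-\sum\kappa(w')*w''-\kappa(w)\Bigr)*a-\sum\kappa(w*a')*a'',
\]
where $\rho(a)=\sum a'\otimes a''$. This is zero by induction on degree. Since also
$\kappa(w)\equiv w$ modulo $W*A_+$, the map $\kappa$ is a projector with kernel $W*A_+$.

Put $P=\kappa W$, let $m:P\otimes_RA\to W$ be the multiplication, and define
\[
\gamma:W\to P\otimes_RA,\qquad \gamma(w)=\kappa(w)\otimes1+\sum\kappa(w')\otimes w''.
\]
Then $m\gamma=\Id$. By \eqref{eq:inf} and the vanishing of $\kappa$ on $W*A_+$, the map
$\gamma$ is right $A$-linear. Hence $\gamma m$ is the identity plus a map that lowers the
degree of the first tensor factor, and so is injective. Thus $m$ is an isomorphism.

We now show that $P\cong W/(W*A_+)$ is naturally a free $R$-bimodule. Two applications
of Lemma~\ref{lem:fox} give a decomposition, compatible with degeneracies,
\begin{equation}\label{eq:twice}
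S=R\;\oplus\;(R\otimes U\otimes R)\;\oplus\;(R\otimes U\otimes S\otimes U\otimes R).
\end{equation}
Let $W^\circ\subset C(U\otimes S\otimes U)\subset A$ be spanned by the elements
$\bar e_1\,g\,\bar e_2$ with $e_1,e_2\in E_n$, $g\in\Gamma_n$ and $(e_1,(g,e_2))$ upper. It
is a natural submodule of $W$.

If $(e,g)$ is upper, then $\bar e\cdot\eps g$ is degenerate. Moreover $g-\eps g$ is a
linear combination of elements $h\,\bar e_2\,r$ with $h$ and $e_2$ constant wherever $g$
is, as one sees by writing $g=\eta^*g_0$ with $g_0$ nondegenerate and applying
Lemma~\ref{lem:fox} to $g_0$. Hence $W=RW^\circ R$, and \eqref{eq:twice} shows that
$W\cong R\otimes W^\circ\otimes R$.

Let $L\subset A_+$ be spanned by the elements $g\bar e$. It is a left $R$-module with
$A_+=LR$, and $W^\circ*L\subset W^\circ$ by (U2). Therefore
$W*A_+=R\,(W^\circ*L)\,R$ and
\[
W/(W*A_+)\;\cong\;R\otimes\bigl(W^\circ/(W^\circ*L)\bigr)\otimes R .
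\]
So $V=\kappa(W^\circ)$ satisfies $R\otimes V\otimes R\cong P$, and the result follows.
\end{proof}

Being a submodule of $W$, the module $V$ is free abelian and lies in degrees $\geq2$,
and $\dd$ is injective on it.

\begin{theorem}\label{thm:free}
As a graded algebra, $C\Gamma=R\sqcup T(N\oplus V\oplus\dd V)$.
\end{theorem}
\begin{proof}
We have $r\,\dd v*a=\dd(rv*a)-(-1)^{|v|}rv*\dd a$, and the last term lies in $W$.
Propositions~\ref{prop:first} and~\ref{prop:V} therefore show that multiplication gives
an isomorphism
\begin{equation}\label{eq:WdW}
R\otimes(V\oplus\dd V)\otimes A\;\cong\;W\oplus\dd W,
\end{equation}
and hence an isomorphism $R\otimes(N\oplus V\oplus\dd V)\otimes A\cong A_+$. The
generators have positive degree, so the theorem follows by substituting
$A=R\oplus A_+$ repeatedly.
\end{proof}

Let $A\langle p\rangle$ be the subalgebra generated by $R$, $N_{\le p}$, $V$ and $\dd V$.
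It contains all elements of degree at most $p$, so it is closed under $\dd$. As graded
algebras, $A\langle p\rangle=A\langle p-1\rangle\sqcup T(N_p)$. By
Proposition~\ref{prop:first} and \eqref{eq:WdW}, in degree $p\geq1$ we have
\begin{equation}\label{eq:lower}
(\FF_{p-1}+W+\dd W)_p\subset A\langle p-1\rangle .
\end{equation}

\section{Splitting of the loop groupoid}

\subsection{The projection and the splitting}

For any simplicial groupoid $\Gamma$, let $K\Gamma\subset C\Gamma$ be the two-sided ideal
generated by the elements
\begin{equation}\label{eq:K}
gh-\sum_{i=0}^ng_{(0,\dots,i)}*h_{(i,\dots,n)},\qquad g,h\in\Gamma_n .
\end{equation}
They span the image of a chain map, so $K\Gamma$ is a differential ideal. The quotient
$\Lambda\Gamma=C\Gamma/K\Gamma$ is functorial for all homomorphisms. For a simplicial group
it is the value on $\Z[\Gamma]$ of the left adjoint to the Dold--Kan functor from
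differential graded rings to simplicial rings, an adjunction studied by Schwede and
Shipley \cite{ss}; we shall not need this interpretation.

\begin{theorem}\label{thm:general}
Let $\Gamma$ be a free simplicial groupoid, and choose a frontal basis by
Lemma~\ref{lem:frontal}. Then $K\Gamma$ is the ideal generated by $V$ and $\dd V$, and
$\Lambda\Gamma=R\sqcup T(N)$ as a graded algebra. There is an isomorphism of differential
graded algebras over $\Lambda\Gamma$,
\[
C\Gamma\;\cong\;\Lambda\Gamma\sqcup T(V\oplus\dd V),
\]
which is natural for based homomorphisms.
\end{theorem}
\begin{proof}
Let $K'$ be the ideal generated by $V$ and $\dd V$. It is a differential ideal
containing $W$. By (U1) we have $W\subset K\Gamma$, so $K'\subset K\Gamma$.

For the converse let $q:A\to A/K'$ be the projection. For $g\in\Gamma_n$ let $Q(g)$ be the
normalised cochain $\theta\mapsto q(\theta^*g)$ on $\Delta[n]$, with values in $A/K'$. We
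multiply such cochains by the cup product, without signs. The cochain $Q(g)$ is
invertible, because its values on vertices are invertible and any product of $n+1$
cochains that vanish on vertices is zero. Call $g$ \emph{good} if
\[
Q(\theta^*g\cdot h)=Q(\theta^*g)\cup Q(h)
\]
for all monotone $\theta:[m]\to[n]$ and all $h\in\Gamma_m$. Vertices are good, and good
simplices are closed under simplicial operators and products. They are also closed
under inverses: if $g$ is good then $Q(g^{-1}h)=Q(g)^{-1}\cup Q(h)$, the case $h=1$ gives
$Q(g)^{-1}=Q(g^{-1})$, and the same applies to each $\theta^*g$.

Suppose that all simplices of dimension less than $p$ are good, and let $x\in E_p$ be
nondegenerate. Consider the chain map
\[
C(\Delta[p]\times Y_x)\to A/K',\qquad
(\theta,h)\mapsto q\Bigl(\theta^*x\cdot h-\sum_i(\theta^*x)_{(0,\dots,i)}*h_{(i,\dots,m)}\Bigr).
\]
By the inductive hypothesis it factors through $\Pi(p,Y_x)$. It vanishes on $\Pi^+$ by
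(U1) and because $W\subset K'$, and hence also on $\dd\Pi^+$. It vanishes on
$\nabla(\iota\otimes CY_x)$ because $\AW\,\nabla=\Id$. By Lemma~\ref{lem:prism} it is zero,
which says that $x$ is good. Such $x$ and the degenerate simplices generate $\Gamma_p$,
so all simplices are good. Thus $q$ kills \eqref{eq:K}, and $K\Gamma=K'$. The description
of $\Lambda\Gamma$ now follows from Theorem~\ref{thm:free}.

Finally we construct natural differential graded subalgebras $B\langle p\rangle$ with
\[
A\langle p\rangle=B\langle p\rangle\sqcup T(V\oplus\dd V),
\]
starting from $B\langle0\rangle=R$. Given $B\langle p-1\rangle$, let $\pi$ and $\Phi$ be the
maps on $A\langle p-1\rangle$ provided by Lemma~\ref{lem:stab}. For $x\in N_p$ put
$t(x)=x+\Phi\dd x$. Then
\[
\dd t(x)=\pi\dd x\in B\langle p-1\rangle,\qquad t(x)-x\in A\langle p-1\rangle .
\]
So $t(N_p)$ may replace $N_p$ as a module of free generators over $A\langle p-1\rangle$,
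and we let $B\langle p\rangle$ be generated by $B\langle p-1\rangle$ and $t(N_p)$. The union
$B$ of these subalgebras satisfies $A=B\sqcup T(V\oplus\dd V)$, and hence maps
isomorphically onto $\Lambda\Gamma$.
\end{proof}

For the loop groupoid, the Szczarba map can be used in place of $t$.

\begin{proof}[Proof of the main theorem]
Take $\Gamma=GX$ with its standard basis, and put $VX=V$. Let $x\in X_{p+1}$ be
nondegenerate, $p\ge1$, and consider \eqref{eq:lead}. By \eqref{eq:filt}, the simplices
$g_i$ and $\eps\sigma x\cdot g_0$ lie in $\FF_{p-1}$. So
$\phi[x]\equiv j_{\sigma x}(\iota,g_0)$ modulo $\FF_{p-1}$. Put $r_x=\eps'g_0\in\Gamma_0$.
Then $(\iota,g_0)-\nabla(\iota\otimes r_x)$ lies in $\ker\alpha$, and
Proposition~\ref{prop:first} and \eqref{eq:lower} give
\[
\phi[x]=\sigma x\cdot r_x+c_x,\qquad c_x\in A\langle p-1\rangle .
\]
The $\sigma x$ form a basis of $N_p$ and the $r_x$ are invertible. Hence the $\phi[x]$ also
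generate $A\langle p\rangle$ freely over $A\langle p-1\rangle$. By induction on $p$, the map
\eqref{eq:main} is an isomorphism. Lemma~\ref{lem:stab} now supplies $\Phi$, and
$\ker\psi=K(GX)$ by Theorem~\ref{thm:general}.

Suppose that $X$ is $0$-reduced, and let $\psi'$ be the map of Hess and Tonks. By
\cite[Section~2]{ht} it is a homomorphism of differential graded algebras with
$\psi'\phi=\Id$. In our notation its defining relation reads
\[
\psi'(g)=\sum_{i=0}^n[x_{(0,\dots,i+1)}]\;\psi'\bigl(\omega_i(x,g)\bigr),\qquad
\omega_i(x,g)=(\sigma d_1^ix)^{-1}\cdot d_0^ig,
\]
for all $x\in X_{n+1}$ and $g\in(GX)_n$. Let $\Theta(g,h)$ be the image of \eqref{eq:K} under
$\psi'$. For $i\le l$ we have
\[
\omega_i(x,gh)=\omega_i(x,g)\cdot d_0^ih,\qquad
\omega_i(x_{(0,\dots,l+1)},g_{(0,\dots,l)})=\omega_i(x,g)_{(0,\dots,l-i)} .
\]
Applying the defining relation to $gh$ and to each $g_{(0,\dots,l)}$ therefore gives
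\[
\Theta(g,h)=\sum_{i=0}^n[x_{(0,\dots,i+1)}]\;\Theta\bigl(\omega_i(x,g),d_0^ih\bigr).
\]
By induction on $n$ the terms with $i\geq1$ vanish, leaving
\[
\Theta(g,h)=[x_{(0,1)}]\;\Theta((\sigma x)^{-1}g,h).
\]
Since $[x_{(0,1)}]$ is invertible and $\Theta(1,h)=0$, it follows that $\Theta=0$. Thus
$\psi'$ vanishes on $\ker\psi$ and agrees with $\psi$ on the image of $\phi$, so
$\psi'=\psi$.
\end{proof}

\begin{corollary}\label{cor:funct}
For a homomorphism of simplicial groupoids $f:GX\to GY$, put
$f_\sharp=\psi\circ Cf\circ\phi$. Then $f_\sharp\psi=\psi\circ Cf$ and
$(f'f)_\sharp=f'_\sharp f_\sharp$, and $\Phi\circ Cf\circ\phi$ is a derivation homotopy
between $\phi f_\sharp$ and $Cf\circ\phi$.
\end{corollary}
\begin{proof}
The map $Cf$ takes $\ker\psi=K(GX)$ into $K(GY)$, so
$\psi\circ Cf\circ(\phi\psi-\Id)=0$. The remaining assertions follow at once.
\end{proof}

\begin{remark}
The homotopy can be described without the projector $\kappa$. Let $B$ be the image of
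$\phi$. The proof of Lemma~\ref{lem:stab} shows that $CGX=B+B*W+\dd(B*W)$, that $\Phi$
vanishes on $B$ and on $B*W$, and that $\Phi\dd w=-w$ for $w\in B*W$. For example, taking
$w=s_0\sigma x\cdot s_1g$ with $x\in X_2$ and $g\in(GX)_1$ gives
\[
\Phi(\sigma x\cdot g)=\sigma x_{(0,1)}\cdot\Phi(g)+s_0\sigma x\cdot s_1g .
\]
\end{remark}

\subsection{Compatibility with the diagonal}

We first show that the main theorem admits neither of the two strengthenings mentioned
in the introduction.

\begin{proposition}\label{prop:sharp}
Let $X=\Delta[p+1]/\dd\Delta[p+1]$, with $p\ge1$.
\begin{enumerate}
\item For no bialgebra structure on $\ccobar X$ does $\phi$ have a left inverse that is a
map of graded coalgebras.
\item No graded linear section $\phi'$ of $\psi$ satisfies $Cf\circ\phi'=\phi'f_\sharp$ for
all endomorphisms $f$ of $GX$.
\end{enumerate}
\end{proposition}
\begin{proof}
Here $\ccobar X=T(a)$ with $|a|=p$. The group $GX$ is trivial below dimension $p$, and
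$(GX)_p$ is infinite cyclic on $y=\phi(a)$.

(1) The element $a$ is primitive for degree reasons. So the component of $\Delta(a^2)$ in
bidegree $(p,p)$ is $(1+(-1)^p)\,a\otimes a$, an even multiple of $a\otimes a$. The
$2p$-simplex
\[
w=y_{(0,1,\dots,p,\dots,p)}\cdot y_{(0,\dots,0,1,\dots,p)}
\]
has front and back $p$-faces equal to $y$. If $\chi$ were a coalgebra map with $\chi(y)=a$,
the $(p,p)$-component of $\Delta\chi(w)$ would be $a\otimes a$. This is impossible, since
$\chi(w)\in\Z a^2$.

(2) Let $f$ be the endomorphism with $f(y)=y^2$. By \eqref{eq:K} we have
$f_\sharp(a)=2a$. Write $\phi'(a)=\sum_{k\ne0}c_ky^k$, a nonzero finite sum. Then
$\sum c_ky^{2k}=2\sum c_ky^k$, which fails for the exponents of largest absolute value.
\end{proof}

What does hold is the corresponding statement up to coherent homotopy. Following
Gugenheim and Munkholm \cite{gm}, a \emph{strongly homotopy coalgebra map}, or \emph{sh
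map}, $F:C\Rightarrow C'$ between differential graded coalgebras is a sequence of maps
$F_k:C\to C'^{\otimes k}$ of degree $k-1$, $k\ge1$, that defines a morphism of cobar
constructions. We take these unreduced and completed for word length, so no finiteness
condition is imposed. The condition on $F$ is
$\dd F_k-(-1)^{k-1}F_k\dd=o_k(F)$, where
\[
o_k(F)=\sum_{i=1}^{k-1}\pm(F_i\otimes F_{k-i})\Delta
+\sum_{i=1}^{k-1}\pm(1^{\otimes i-1}\otimes\Delta\otimes1^{\otimes k-i-1})F_{k-1}.
\]
In particular $o_2(F)=\pm((F_1\otimes F_1)\Delta-\Delta F_1)$. If the conditions hold below
$k$, then $o_k(F)$ is a cycle in $\operatorname{Hom}(C,C'^{\otimes k})$. Coalgebra maps are
the sh maps with $F_k=0$ for $k\ge2$. The components of a composite $F'\circ F$ are sums of
terms $\pm(F'_{i_1}\otimes\dots\otimes F'_{i_j})F_j$. For a coalgebra $D$ there is an sh map
$F\otimes D:C\otimes D\Rightarrow C'\otimes D$, whose $k$th component is the tensor product of
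$F_k$ with the diagonal $D\to D^{\otimes k}$, followed by reordering of factors. One defines
$D\otimes F$ similarly.

Let $X$ be $0$-reduced, and write $A=CGX$ and $B=\ccobar X$. Franz \cite{franz-co} proved
that $B$ is naturally a differential graded bialgebra for which $\phi$ is a map of
bialgebras; see also \cite{mrz}, and \cite{hps} for suspensions. The higher homotopies
below are those of \cite[Theorem~4.1]{gm}, as used for suspensions in
\cite[Remark~2]{ht}. The new point is that our homotopy makes them multiplicative.

\begin{theorem}\label{thm:sh}
For $0$-reduced $X$ there is a natural sh map $\Psi:A\Rightarrow B$ with $\Psi_1=\psi$ and
$\Psi\circ\phi=\Id$, such that
\[
\Psi\circ m_A=m_B\circ(B\otimes\Psi)\circ(\Psi\otimes A),
\]
where $m_A$ and $m_B$ are the multiplications.
\end{theorem}
\begin{proof}
Put $\Psi_1=\psi$ and $\Psi_k=(-1)^{k+1}o_k(\Psi)\,\Phi$ for $k\geq2$. The side conditions
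give $\Psi_k\Phi=0$ for all $k$, and $\Psi_k\phi=0$ for $k\ge2$. Since $\phi$ is a coalgebra
map, it follows that $o_k(\Psi)\phi=0$. Inductively $o_k(\Psi)$ is a cycle, so
\[
\dd\Psi_k-(-1)^{k-1}\Psi_k\dd=-o_k(\Psi)(\dd\Phi+\Phi\dd)=o_k(\Psi).
\]
Thus $\Psi$ is an sh map with $\Psi\circ\phi=\Id$.

Let $F$ and $F'$ be the left and right sides of the asserted equality, and put
$H=\Phi\otimes1+\phi\psi\otimes\Phi$. On $A\otimes A$ we have
\begin{equation}\label{eq:H}
\Id=\phi\psi\otimes\phi\psi-\dd H-H\dd .
\end{equation}
Both $F$ and $F'$ restrict to $m_B$ along $\phi\otimes\phi$. The derivation property says
that $m_AH=\Phi m_A$, so $F_kH=0$ for all $k$. We also have $F'_kH=0$. Indeed, every
component of $\Psi\otimes A$ kills $\Phi\otimes1$, while
$F'\circ(\phi\otimes1)=m_B\circ(B\otimes\Psi)$, whose components kill $\psi\otimes\Phi$.

If $F_i=F'_i$ for $i<k$, then $F_k-F'_k$ commutes with $\dd$ up to sign. It kills
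$\phi\otimes\phi$ and $H$, so it is zero by \eqref{eq:H}. Hence $F=F'$.
\end{proof}

\end{document}
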